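\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\diff}{\mathsf{diff}}
\newcommand{\YES}{\mathcal{YES}}
\newcommand{\NO}{\mathcal{NO}}

\title{Distribution-free Junta Testing without Testing Literals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Chen, Servedio, Sheng and Xie showed that $k$-juntas can be tested under an
arbitrary unknown distribution, with one-sided error, using $\tilde O(k^2)/\eps$
adaptive queries. We give a short, self-contained proof of this theorem, with the
slightly better bound $O(k^2/\eps)$. Earlier testers call a uniform-distribution
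junta tester to verify that certain restrictions of the function are close to
literals. Ours has no such stage. It repeats a single step, in which every known
relevant block is cut in two at random, and its analysis rests on Parseval's
identity and linearity of expectation. We also give a short proof of the companion
$\Omega(2^{k/3})$ lower bound for non-adaptive testers, using a fixed distribution
that the tester is allowed to know.
\end{abstract}

\section{Introduction}

A Boolean function is a \emph{$k$-junta} if at most $k$ of its variables affect its
value. Fischer et al.~\cite{FKRSS04} showed that juntas can be distinguished from
functions that are $\eps$-far from them with a number of queries that does not grow
with the number $n$ of variables. When distance is measured under the uniform
distribution, Blais~\cite{Bla09} achieved $O(k\log k+k/\eps)$ queries, and
Sa\u{g}lam~\cite{Sag18} proved that $\Omega(k\log k)$ are needed.

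\medskip\noindent{\bf Distribution-free property testing.}
In the model of Goldreich, Goldwasser and Ron~\cite{GGR98}, distance is measured
under a distribution $\D$ about which the tester knows only what it learns from
samples. The function may then be far from every junta because of its values on a
tiny part of the cube, which uniformly random queries never see.

\medskip\noindent{\bf Prior results on distribution-free junta testing.}
The main theorem of Liu, Chen, Servedio, Sheng and Xie~\cite{LCSSX18} is a one-sided
adaptive tester with $\tilde O(k^2)/\eps$ queries; their analysis gives
$O(k^2\log k+k^2/\eps)$. They also proved that non-adaptive testers need
$\Omega(2^{k/3})$ queries (see~\cite{Bsh20} for an exposition).
Bshouty~\cite{Bsh19} gave a tester with $\tilde O(k/\eps)$ queries but two-sided
error, and Belovs~\cite{Bel19} gave a quantum tester with $O(k/\eps)$ queries.
Zhang~\cite{Zha} obtained $O(k^2\log k+k/\eps)$ queries with one-sided error.

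The three classical testers share a plan. They find relevant blocks of variables by
binary search. They check that a restriction of the function to each block is close
to a literal, using Blais's tester together with a separate test that excludes
near-constant restrictions. They then use a further procedure to decide which half
of a block holds the literal. Belovs's tester is simpler, but it relies on quantum
Fourier sampling to name relevant variables outright.

\subsection{Our results}

We reprove the main theorem of~\cite{LCSSX18}, without its logarithmic factor.

\begin{theorem}[Upper bound]\label{main}
For all $k\ge1$ and $0<\eps\le1$, there is a one-sided adaptive distribution-free
$\eps$-tester for $k$-juntas that makes at most
$(5k+2)\lceil 36k/\eps\rceil=O(k^2/\eps)$ queries.
\end{theorem}

Our contribution is the proof; for small $\eps$ the bound of~\cite{Zha} is better.
The proof uses no earlier tester, literal test, binary search, error amplification
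or concentration inequality. Independently of it, we give a short proof of the lower
bound of~\cite{LCSSX18}.

\begin{theorem}[Lower bound]\label{lower}
Let $k\le n/200$. Every non-adaptive distribution-free $(1/3)$-tester for $k$-juntas
on $\{0,1\}^n$ makes $\Omega(2^{k/3})$ queries. This holds even if $\D$ is promised
to be one particular distribution, determined by $n$ and $k$.
\end{theorem}

\subsection{Ideas and techniques}

\noindent{\bf The algorithm.}
We keep the framework of~\cite{LCSSX18}. The tester collects disjoint relevant
blocks. To find another, it cuts each block in two at random and flips, in a sample
from $\D$, one half of each block together with a random set of the remaining
variables. This works provided each block has a fixed variable that stays out of the
flipped half. The literal tests in earlier work are there to guarantee such a
variable.

The new observation is that the guarantee is unnecessary. We cut a block into a half
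$S$, which comes with a proof of relevance, and a half $T$, which we probe twice.
Whatever the function is, some variable $i$ of the block satisfies
\[
 \Pr[\,i\in T\,]\ \le\ 3\Pr[\,\text{a probe shows that $T$ is relevant too}\,].
\]
The event on the left is the only way in which the block can spoil the search, and
the event on the right turns one block into two. So the failures are paid for by
progress, and every round gains $\eps/4$ blocks in expectation.

The ingredients of this inequality are known. The first probe is the antipodal check
used in \cite{LCSSX18,Bel19} for near-constant restrictions. The second is the
independence test of~\cite{FKRSS04}; aiming it according to an earlier answer
resembles the adaptive long code tests of \cite{GLST98,Che09}.
Inequality~\eqref{eq:second} below is a standard variance analogue of Shearer's
lemma (cf.~\cite{Cou18}). We prove everything we need about them.

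\medskip\noindent{\bf The lower bound.}
The construction is a variant of the one in~\cite{LCSSX18}, which alters a random
junta near each support point of a random distribution. We fix the support to be a
list-decodable code. One coupling with one bad event then suffices.

\medskip\noindent{\bf Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:warmup} recalls a lemma
about known variables. Theorem~\ref{main} is proved in Section~\ref{sec:upper} and
Theorem~\ref{lower} in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notation.}
For $x,y\in\{0,1\}^n$ and $B\subseteq[n]$, let $x_B$ be the restriction of $x$ to
$B$, let $x^{(B)}$ be $x$ with the bits in $B$ flipped, and let
$\diff(x,y)=\{i:x_i\ne y_i\}$. A \emph{uniform subset} of $B$ contains each element
of $B$ independently with probability $1/2$.

\medskip\noindent{\bf Distribution-free property testing.}
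A function $f:\{0,1\}^n\to\{0,1\}$ is \emph{$\eps$-far} (from $k$-juntas, under
$\D$) if $\Pr_{x\sim\D}[f(x)\ne h(x)]\ge\eps$ for every $k$-junta $h$.

\begin{definition}
A \emph{distribution-free $\eps$-tester} may evaluate $f$ at strings of its choice
and draw samples $(x,f(x))$ with $x\sim\D$; each operation counts as one query. For
every $\D$, it must accept $k$-juntas and reject $\eps$-far functions, each with
probability at least $2/3$. It is \emph{one-sided} if it never rejects a $k$-junta.
It is \emph{non-adaptive} if it chooses all its evaluation points at once, after
seeing its labeled samples.
\end{definition}

\noindent{\bf Distinguishing pairs.}
A pair of strings $(a,b)$ is \emph{distinguishing} if $f(a)\ne f(b)$, and its
\emph{block} is $\diff(a,b)$. If $f$ depends only on the variables in $J$, then the
block of every distinguishing pair meets $J$. Hence a $k$-junta cannot have $k+1$
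distinguishing pairs with disjoint blocks.

\medskip\noindent{\bf Fourier expansion.}
Every $F:\{0,1\}^B\to\{-1,1\}$ can be written as
$F(u)=\sum_{A\subseteq B}\widehat F(A)(-1)^{\sum_{i\in A}u_i}$, where
$\widehat F(\emptyset)=\E[F]$ and $\sum_A\widehat F(A)^2=1$. Fix $T\subseteq B$, let
$u$ be uniform, and let $W$ be an independent uniform subset of $T$. By
orthonormality of the characters,
\[
 \E\big[F(u)F(u^{(W)})\big]
 =\sum_A\widehat F(A)^2\,\E\big[(-1)^{|A\cap W|}\big]
 =\sum_{A:\,A\cap T=\emptyset}\widehat F(A)^2 .
\]
Subtracting both sides from $1$ gives the familiar formula
\begin{equation}\label{eq:fourier}
 2\Pr\big[F(u)\ne F(u^{(W)})\big]=\sum_{A:\,A\cap T\ne\emptyset}\widehat F(A)^2 .
\end{equation}

\section{Warmup: When the variables are known}\label{sec:warmup}

A tester that knew a set $I$ of at most $k$ relevant variables could find a
distinguishing pair whose block avoids $I$ by flipping random bits of a sample. This
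is Lemma~3.2 of~\cite{LCSSX18}, with the constant and the proof given
in~\cite{Bsh19}.

\begin{lemma}\label{lem:flip}
Let $f$ be $\eps$-far and let $|I|\le k$. If $x\sim\D$ and $R$ is an independent
uniform subset of $[n]\setminus I$, then $\Pr[f(x)\ne f(x^{(R)})]\ge\eps$.
\end{lemma}

\begin{proof}
We may generate $x^{(R)}$ by overwriting the bits of $x$ outside $I$ with an
independent uniform string $w$. For each fixed $w$, the value of $f$ at the
resulting string is a $k$-junta in $x$, so it differs from $f(x)$ with probability
at least $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{main}: A tester with $O(k^2/\eps)$ queries}
\label{sec:upper}

\subsection{Intuition}

Our tester knows only blocks, and cuts them with the subroutine \textbf{Halve} of
Figure~\ref{fig:halve}. A \emph{probe of $T$} is a pair of strings that differ only
inside $T$. If $f$ is a literal in the variable $i$ on the subcube $Q$, then $T$ is
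a uniform subset of $B\setminus\{i\}$. This is what Lemma~\ref{lem:flip} asks for,
and we obtain it without learning $i$. If instead $f$ is a large conjunction on $Q$,
the first probe is almost always distinguishing. If it is a large majority, the
second probe is distinguishing with constant probability. The following lemma treats
all functions at once.

\begin{lemma}\label{lem:halve}
Run \emph{\textbf{Halve}} on a distinguishing pair with block $B$, and let $p$ be
the probability that at least one of its two probes is distinguishing. Then some
$i\in B$ satisfies $\Pr[i\in T]\le3p$.
\end{lemma}

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Subroutine Halve}$(a,b)$\\
\textbf{Input:} A distinguishing pair. Write $B=\diff(a,b)$ and
$Q=\{a^{(P)}:P\subseteq B\}$.
\begin{enumerate}[itemsep=0pt]
\item Draw a uniform $z\in Q$, and let $c$ be the one of $a,b$ with $f(c)\ne f(z)$.
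\item Set $S=\diff(c,z)$ and $T=B\setminus S$.
\item Independently draw a uniform $u\in Q$ and a uniform subset $W$ of $T$.
\item Return the pair $(c,z)$, the set $T$, and the probes $(c,c^{(T)})$ and
      $(u,u^{(W)})$ of $T$.
\end{enumerate}
\end{minipage}}
\caption{Cutting a block in two.}\label{fig:halve}
\end{figure}

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm HalvingTester}$(f,\D,k,\eps)$\\
Start with an empty list. Perform $M=\lceil36k/\eps\rceil$ rounds as follows, and
then accept.
\begin{enumerate}[itemsep=0pt]
\item Let the list be $(a_1,b_1),\dots,(a_\ell,b_\ell)$, with blocks
      $B_1,\dots,B_\ell$. For each $j\in[\ell]$, run \textbf{Halve}$(a_j,b_j)$ to
      get a pair $(c_j,z_j)$, a set $T_j$, and two probes of $T_j$.
\item Draw a uniform subset $T_0$ of $[n]\setminus(B_1\cup\dots\cup B_\ell)$ and a
      sample $x^0\sim\D$. For $j=0,\dots,\ell$, set $x^{j+1}=(x^j)^{(T_j)}$ and add
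      $(x^j,x^{j+1})$ to the probes of $T_j$.
\item Evaluate $f$ on all probes. The new list consists of
      $(c_1,z_1),\dots,(c_\ell,z_\ell)$, together with one distinguishing probe from
      each of $T_0,\dots,T_\ell$ that has one.
\item If the list has more than $k$ pairs, halt and reject.
\end{enumerate}
\end{minipage}}
\caption{The tester.}\label{fig:main}
\end{figure}

\subsection{Description of the algorithm and the proof of correctness}

The tester is given in Figure~\ref{fig:main}. Its list always consists of
distinguishing pairs with disjoint blocks. Indeed, $(c_j,z_j)$ is distinguishing and
has block $S_j=B_j\setminus T_j$, and the sets $S_1,\dots,S_\ell,T_0,\dots,T_\ell$
are disjoint. In each round the length of the list grows by the number $N$ of sets
among $T_0,\dots,T_\ell$ that have a distinguishing probe.

\begin{lemma}\label{lem:round}
If $f$ is $\eps$-far, then a round that starts from any such list of length
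$\ell\le k$ has $\E[N]\ge\eps/4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} assuming Lemma~\ref{lem:round}]
A round makes four new evaluations for each call to \textbf{Halve}, draws one
sample, and evaluates $x^1,\dots,x^{\ell+1}$. This is $5\ell+2\le5k+2$ queries. The
tester rejects only when it holds $k+1$ distinguishing pairs with disjoint blocks,
so it is one-sided.

Let $f$ be $\eps$-far and let $\alpha$ be the probability of acceptance. Each of the
$M$ rounds is executed with probability at least $\alpha$, so by
Lemma~\ref{lem:round} the final list has expected length at least $M\alpha\eps/4$.
A round starts with $\ell\le k$ pairs and adds at most $\ell+1$, so the length never
exceeds $2k+1\le3k$. Therefore $\alpha\le12k/(M\eps)\le1/3$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:halve}}

Let $F$ be the restriction of $(-1)^f$ to $Q$, viewed as a function on $\{0,1\}^B$.
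Put $\mu=\E[F]$ and $\delta=\min_{i\in B}\Pr[i\in T]$. We must show that
$\delta\le3p$.

Since $c=z^{(S)}$, we have $c^{(T)}=z^{(B)}$. As $f(c)\ne f(z)$, the first probe is
distinguishing exactly when $F(z^{(B)})=F(z)$. Both $z$ and $z^{(B)}$ are uniform in
$Q$, so
\begin{equation}\label{eq:first}
 p\ \ge\ \Pr\big[F(z)=F(z^{(B)})\big]
 \ =\ \E\left|\frac{F(z)+F(z^{(B)})}{2}\right|\ \ge\ |\mu|\ \ge\ \mu^2 .
\end{equation}
For the second probe, apply \eqref{eq:fourier} to each value of $T$ and average.
Every nonempty $A\subseteq B$ meets $T$ with probability at least $\delta$, so
\begin{equation}\label{eq:second}
 2p\ \ge\ \sum_{A\ne\emptyset}\widehat F(A)^2\,\Pr[A\cap T\ne\emptyset]
 \ \ge\ \delta(1-\mu^2)\ \ge\ \delta-\mu^2 .
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second} gives $3p\ge\delta$. \qed

\subsection{Proof of Lemma~\ref{lem:round}}

Let $p_j$ and $i_j\in B_j$ be given by Lemma~\ref{lem:halve} for the pair
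$(a_j,b_j)$. They depend on $f$ and the list, but not on the random choices of this
round. Put $I=\{i_1,\dots,i_\ell\}$ and $\sigma=p_1+\dots+p_\ell$. Counting only the
probes made by \textbf{Halve} gives
\begin{equation}\label{eq:gain1}
 \E[N]\ \ge\ \sigma .
\end{equation}

Now consider the probes of step~2. They form a path from $x=x^0$ to $x^{(R)}$, where
$R=T_0\cup\dots\cup T_\ell$. Hence $N\ge1$ whenever $f(x)\ne f(x^{(R)})$.

The string $z_j$ cuts $B_j$ into the uniform subset $\diff(a_j,z_j)$ and its
complement in $B_j$, and $T_j$ is one of these two halves. Let $T_j^*$ be the half
that does not contain $i_j$. It is a uniform subset of $B_j\setminus\{i_j\}$,
because each such subset arises from exactly two values of $z_j$. Since
$z_1,\dots,z_\ell,T_0,x$ are independent, the set
$R^*=T_0\cup T_1^*\cup\dots\cup T_\ell^*$ is a uniform subset of $[n]\setminus I$,
independent of $x$. Moreover $R=R^*$ unless $i_j\in T_j$ for some $j\in[\ell]$. By
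Lemmas~\ref{lem:flip} and~\ref{lem:halve},
\begin{equation}\label{eq:gain2}
 \E[N]\ \ge\ \Pr\big[f(x)\ne f(x^{(R^*)})\big]-\sum_{j=1}^{\ell}\Pr[i_j\in T_j]
 \ \ge\ \eps-3\sigma .
\end{equation}
Adding three times \eqref{eq:gain1} to \eqref{eq:gain2} gives $4\,\E[N]\ge\eps$.
\qed

\section{Proof of Theorem~\ref{lower}: An $\Omega(2^{k/3})$ non-adaptive lower bound}
\label{sec:lower}

We may assume that $k$ is large and that $n=200k$. For larger $n$, add variables
that the function ignores and that $\D$ sets to $0$. This preserves the distance to
$k$-juntas, since a restriction of a $k$-junta is a $k$-junta. We use Hoeffding's
inequality in the form $\Pr[\mathrm{Bin}(m,1/2)\le(1/2-t)m]\le e^{-2t^2m}$.

\subsection{The $\YES$ and $\NO$ distributions}

Call two strings \emph{near} if they differ in at most $0.4n$ positions. Fix a set
$C\subseteq\{0,1\}^n$ of size $4^k$ such that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
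\item no two distinct members of $C$ are near, and
\item every string in $\{0,1\}^n$ is near fewer than $70$ members of $C$.
\end{enumerate}
To see that $C$ exists, draw $4^k$ independent uniform strings. Each is near a given
string with probability at most $e^{-n/50}=e^{-4k}\le32^{-k}$. So some two of the
draws are near with probability at most $16^k32^{-k}=2^{-k}$, and (ii) fails with
probability at most $2^n(4^k32^{-k})^{70}=2^{-10k}$. These bounds sum to less
than~$1$. Let $\D$ be uniform on $C$.

Let $J$ be the set formed by $k$ independent uniform draws from $[n]$. Give each
string $w$ a \emph{yes-key} $w_J$ and a \emph{no-key} $(w_J,\Lambda(w))$, where
\[
 \Lambda(w)=\{y\in C:\ y\text{ is near }w\text{ and }y_J=w_J\}.
\]
To draw a function from $\YES$, draw $J$, choose an independent uniform bit for each
possible yes-key, and map every string to the bit of its key. Define $\NO$ in the
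same way with no-keys. Every function in the support of $\YES$ is a $k$-junta.

\begin{lemma}\label{lem:far}
A function drawn from $\NO$ is $(1/3)$-far under $\D$ with probability $1-o_k(1)$.
\end{lemma}

\begin{proof}
By (i), $\Lambda(y)=\{y\}$ for $y\in C$, so the values on $C$ are independent
uniform bits. A given $k$-junta disagrees with fewer than a third of them with
probability at most $e^{-4^k/18}$. There are at most $2^{200k}2^{2^k}$ $k$-juntas,
and a union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem:couple}
If a non-adaptive algorithm uses $q$ samples and $q$ evaluations, then its
acceptance probabilities on $\YES$ and on $\NO$ differ by at most
$280\,q^2(0.6)^k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{lower} assuming Lemma~\ref{lem:couple}]
By Lemma~\ref{lem:far}, the two acceptance probabilities of a tester differ by at
least $1/3-o_k(1)$. For $q\le2^{k/3}$ the bound of Lemma~\ref{lem:couple} is
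$o_k(1)$, because $0.6\cdot2^{2/3}<1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:couple}}

Fix the algorithm's coins and its sample points $w^1,\dots,w^q\in C$; these are
independent of the function. Either oracle can be simulated by drawing $J$ and
independent uniform bits $\beta_1,\dots,\beta_{2q}$, and labeling the $t$-th point
seen with $\beta_s$, where the $s$-th point is the first one with the same key. Run
both simulations with the same $J$ and $\beta$, and fix $\beta$.

In the $\NO$ run, two sample points share a key only if they are equal. So their
labels do not depend on $J$. By non-adaptivity, neither do the evaluation points
$w^{q+1},\dots,w^{2q}$ of this run. Let $C'$ consist of the members of $C$ that are
near at least one of $w^1,\dots,w^{2q}$. By (ii), $|C'|\le140q$.

Call $J$ \emph{bad} if $w^t_J=y_J$ for some $t\in[2q]$ and some $y\in C'$ that is
not near $w^t$. Two fixed strings that are not near agree on $J$ with probability at
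most $(0.6)^k$. So $J$ is bad with probability at most $2q\cdot140q\cdot(0.6)^k$.

If $J$ is not bad, then $\Lambda(w^t)=\{y\in C':y_J=w^t_J\}$ for every $t$. Thus two
of the points $w^1,\dots,w^{2q}$ share a no-key if and only if they share a yes-key.
The $\YES$ run therefore sees the same sample labels, chooses the same evaluation
points, receives the same answers, and gives the same output. \qed

\end{document}
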